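\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,booktabs,array,enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{proposition}{Proposition}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fw}{\mathfrak w}
\newcommand{\Z}{\mathbb Z}

\title{Three Generations in the $E_8$ and $E_8\times E_8$ Adjoints:\\
Classification of Embeddings and a Cross-Branch Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Singh's hypercharge obstruction in the $E_8\times\omega E_8$ program concerns one trinification embedding and one $E_6$ generator. We solve the underlying problem for arbitrary embeddings. First, the adjoint of $E_8$ contains three Standard-Model generations if and only if the embedding belongs to an explicit one-parameter family or is one of two isolated embeddings of weak Dynkin index two. The number of generations is then three or five. It follows that the known three-generation embedding in $E_7$ is the only one, and that every $SU(3)$ family symmetry inside one $E_8$ is anomalous on three generations. Second, we determine when the two-branch adjoint contains the anomaly-free $48$-state family benchmark. The quark doublet and the up-type singlet must lie in different branches. The trinification ledger has exactly one completion by a second branch, and we give its hypercharge generator explicitly. No solution preserves a geometric $SU(3)$ in both branches. These results concern internal representations; they do not select a chiral spectrum.
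\end{abstract}

\section{Purpose and scope}\label{sec:intro}
Kaushik, Vaibhav and Singh read the two adjoints of $E_8\times\omega E_8$ as a ledger of representation labels, and place physical fermions in a separate Clifford module~\cite{KVS}. Singh examines whether an intertwiner can relate the two descriptions~\cite{Singh}. His Proposition~1 gives a negative answer in one setting. For the trinification embedding in a single branch, no $E_6$ generator commuting with family, colour and weak isospin gives both the quark and lepton doublets their hypercharges. Other embeddings, generators outside $E_6$ and actions on both branches are left open there.

We remove all three restrictions. No assumption is made about regularity, Dynkin indices or an intermediate unified group. There are three questions:
\begin{enumerate}[label=(\roman*)]
\item which embeddings of the Standard-Model algebra put three generations in one $248$;
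\item which embeddings of the Standard-Model and family algebras put the $48$-state benchmark of Ref.~\cite{Singh} in the $496$;
\item whether the two geometric $SU(3)$ factors of the program can then remain unbroken.
\end{enumerate}
Proposition~\ref{prop:main} answers the first by a complete list of conjugacy classes. Propositions~\ref{prop:normal}--\ref{prop:two} answer the second by a necessary and sufficient criterion, which has solutions. Proposition~\ref{prop:geom} answers the third negatively, and extends Singh's obstruction to every cross-branch embedding.

Section~\ref{sec:input} collects the subgroup information needed. Sections~\ref{sec:one}, \ref{sec:two} and~\ref{sec:geom} take up the three questions in order. Appendix~\ref{app:checks} recomputes the single-branch spectra from two other subgroups.

\subsection{Known embeddings and the remaining problem}
Families inside the $248$ go back at least to Bars and G\"unaydin~\cite{BG}; the standard embedding passes through the $SU(5)$ of Georgi and Glashow~\cite{GG}. Kugo and Yanagida found three generations in $E_7$~\cite{KY}, a structure developed by Nasmith~\cite{Nasmith} and recently by Baez~\cite{Baez}. Baez fixes a regular embedding and notes that there are probably many inequivalent ones. Li counts the hypercharges in $E_7$ that give Standard-Model representations, assuming a root embedding of $SU(3)\times SU(2)$~\cite[App.~A.2]{Li}. Schwarz classifies all embeddings in the structure group of the Albert algebra, and shows that within $E_6$ only one puts a full generation in the $27$~\cite{Schwarz}. Higher indices and nonstandard hypercharge normalizations are familiar from string models~\cite{DFM}.

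The semisimple subalgebras of $\fe_8$ are known from the work of Dynkin and his successors~\cite{Dynkin,deGraaf}. Those lists do not treat the continuous choice of hypercharge, and we know of no earlier complete answer to (i) or (ii). Our proofs begin with the images of central elements. Distler and Garibaldi use the centre of the Lorentz spin group in a related way~\cite{DG}. Their question includes spin and chirality; ours, like that of Refs.~\cite{Nasmith,Baez}, concerns internal quantum numbers.

\section{Exceptional subgroups in one convention}\label{sec:input}
Groups and Lie algebras are compact, $E_6$ is simply connected, and representations are complex. Put
\begin{equation}
\fw=\su(2)\oplus\fu(1)_Y,\qquad \fs=\su(3)_c\oplus\fw,\qquad \fk=\su(3)_F\oplus\fs .
\end{equation}
The normalization of $Y$ is part of a homomorphism. Any compact subgroup of $E_8(\mathbb C)$ is conjugate into the compact form, so the exclusions below also hold for compactly embedded subalgebras of other real forms.

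An adjoint is self-conjugate, so a multiplet and its conjugate occur in it equally often. We may therefore count the particle multiplets
\begin{equation}\label{eq:species}
Q=(3,2)_{1/6},\quad u=(3,1)_{2/3},\quad d=(3,1)_{-1/3},\quad
L=(1,2)_{-1/2},\quad e=(1,1)_{-1},
\end{equation}
and $\nu=(1,1)_0$. For a homomorphism $\varphi$ from $\fs$, let $m_Q,\dots,m_e$ be the multiplicities of~\eqref{eq:species} in the adjoint of the target. Their minimum is the number of generations $n(\varphi)$.

We use the following standard facts. The classes of finite-order elements come from Kac's classification~\cite[Thm.~8.6]{Kac}; the subgroups and branchings are in Refs.~\cite{Yokota,Slansky}.
\begin{enumerate}[label=(S\arabic*)]
\item $E_8$ has four classes of elements of order three. Their centralizers are connected, of types $A_8$, $A_2+E_6$, $E_7+T_1$ and $D_7+T_1$. The first two are $SU(9)/\Z_3$ and $(SU(3)\times E_6)/\Z_3$. Under the second,
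\begin{equation}\label{eq:e8}
248=(8,1)\oplus(1,78)\oplus(3,V)\oplus(\bar3,V^*),\qquad \dim V=27,
\end{equation}
and the corresponding element has trace $86-81=5$.
\item An inner automorphism of $\fe_6$ of order three fixes a subalgebra of dimension $24$, $28$, $30$, $36$ or $46$. Dimension $24$ is the trinification subalgebra $\su(3)^3$, with $78=\su(3)^3\oplus(3,3,3)\oplus(\bar3,\bar3,\bar3)$. Naming the external factor $G$ and ordering the four factors as $(G,F,c,W)$ gives the ledger of Ref.~\cite{Singh},
\begin{equation}\label{eq:ledger}
248=\su(3)^4\oplus\bigl[(1,3,3,3)\oplus(3,\bar3,1,3)\oplus(3,1,3,\bar3)\oplus(3,3,\bar3,1)\oplus\mathrm{c.c.}\bigr].
\end{equation}
\item $E_6$ has two classes of involutions. Their centralizers are locally $SU(6)\times SU(2)$ and $\mathrm{Spin}(10)\times U(1)_\psi$, with
\begin{align}
V&=(6,2)\oplus(\Lambda^2\bar6,1),&78&=(35,1)\oplus(1,3)\oplus(\Lambda^3 6,2),\label{eq:su6}\\
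V&=1_4\oplus10_{-2}\oplus16_1,&78&=45_0\oplus1_0\oplus16_{-3}\oplus\overline{16}_3.\label{eq:so10}
\end{align}
The involution acts as $-1$ on $(6,2)$, respectively $16$, and as $+1$ on the rest of $V$. With suitable conventions these formulas describe either $27$.
\item $\Tr_VX=\Tr_VX^3=0$ for all $X\in\fe_6$.
\item The stabilizer in $\so(7)$ of a nonzero real spinor is $\fg_2$. The vector restricts to its $7$, whose weights are $0,\pm x_1,\pm x_2,\pm x_3$ with $x_1+x_2+x_3=0$. There is a subgroup $SU(3)\times G_2\subset E_6$ with $V=(3,7)\oplus(\bar6,1)$.
\end{enumerate}

The form of~\eqref{eq:ledger} does not depend on which factor is called external. The trialities of its eight mixed summands are the nonzero words of a subgroup of $\Z_3^4$, the tetracode, and each word has exactly one zero. Order and conjugate the factors so that a chosen word is $(0,1,1,1)$. There is a word $(1,0,a,b)$, and $a=b$ would produce a nonzero word with two zeros. After conjugating the first factor if necessary, the subgroup therefore contains $(1,0,1,-1)$. These two words generate those in~\eqref{eq:ledger}.

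Moreover, two homomorphisms $SU(3)^4\to E_8$ with branching~\eqref{eq:ledger} are conjugate. Identifying their maximal tori preserves the $E_8$ roots, so it is induced by a Weyl element. The remaining phases of the eight simple root vectors of $\su(3)^4$ are removed by a torus element.

\subsection{Where the centre of $SU(3)$ can go}
\begin{proposition}[Images of the centre]\label{prop:centre}
Let $K$ be $SU(3)$ or $SU(3)\times SU(3)$, let $f:K\to E_8$ be a homomorphism, and let $Z$ be the image of the centre of $K$.
\begin{enumerate}[label=(\alph*)]
\item Every nontrivial element of $Z$ has centralizer $(SU(3)\times E_6)/\Z_3$.
\item If $Z$ has order nine, it fixes exactly a subalgebra $\su(3)^4$ with branching~\eqref{eq:ledger}.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $z$ be central with $f(z)\ne1$, and let $C$ be the centralizer of $f(z)$. The map $f$ takes values in the derived group of $C$ and lifts to its simply connected cover. The lift sends $z$ to a central element of order three. The centres of $E_7$ and $\mathrm{Spin}(14)$ have no such element. In $SU(9)$ such elements become trivial in $SU(9)/\Z_3$. This proves (a).

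In (b) the fixed subalgebra has dimension $(248+8\cdot5)/9=32$. Lift $f$ to the cover $SU(3)\times E_6$ associated with one generator of $Z$. The component $K\to SU(3)$ is trivial or surjective, so it sends central elements to central elements. A second generator of $Z$ thus fixes the external $\su(3)$ and a $24$-dimensional subalgebra of $\fe_6$. Now apply (S2).
\end{proof}

\subsection{Weak and triplet subgroups of $E_6$}
The next two statements can be extracted from Dynkin's classification~\cite{Dynkin}; compare also Ref.~\cite{Schwarz}. We prove them directly so that no table of subalgebras is needed.

\begin{proposition}[Weak subgroups]\label{prop:weak}
Suppose that under a homomorphism $SU(2)\to E_6$ the module $V$ contains a doublet and at least six singlets. Up to conjugacy it is one of the following.
\begin{center}\small
\begin{tabular}{@{}llccl@{}}
\toprule
 & Embedding & Doublets & Singlets & Centralizer\\
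\midrule
$\mathrm W_1$ & the $SU(2)$ factor in~\eqref{eq:su6} & $6$ & $15$ & $\su(6)$\\
$\mathrm W_2$ & $10=3\oplus7\cdot1$ in~\eqref{eq:so10} & $8$ & $8$ & $\so(7)\oplus\fu(1)_\psi$\\
$\mathrm W_3$ & in $SU(6)$, with $6=2\oplus2\oplus2$ & $6$ & $6$ & $\su(3)\oplus\su(2)$\\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}
\begin{proof}
Since a doublet occurs, $-1$ maps to an involution. Both the image of $SU(2)$ and its centralizer commute with this involution, and the half-integer spins fill its $-1$ eigenspace.

In case~\eqref{eq:su6} the singlets are the invariants of $\Lambda^2\bar6$. If the map to the $SU(2)$ factor is nontrivial, the $6$ has integer spins. The partitions $1^6$, $3+1^3$, $3+3$ and $5+1$ give $15$, $3$, $1$ and $0$ invariants. Otherwise the $6$ has half-integer spins, and $2+2+2$, $4+2$ and $6$ give $6$, $2$ and $1$ invariants. Only $\mathrm W_1$ and $\mathrm W_3$ remain.

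In case~\eqref{eq:so10} the $10$ is nontrivial, has integer spins and contains at least five singlets. It is $3+1^7$ or $5+1^5$. The $16$ then consists of eight doublets or four quartets, respectively. Only the first is allowed.
\end{proof}

\begin{proposition}[Triplets in the $27$]\label{prop:triplet}
Let $SU(3)\to E_6$ be nontrivial, and suppose that the centre of $SU(3)$ acts on $V$ by scalars.
\begin{enumerate}[label=(\alph*)]
\item $V$ has at most eight irreducible summands.
\item If $V$ contains a triplet, then $V=(3\otimes\mathbb C^7)\oplus\bar6$. The centralizer of $SU(3)$ in $\fe_6$ lies in a $\fg_2$ and acts on $\mathbb C^7$ through the $7$.
\end{enumerate}
\end{proposition}
\begin{proof}
Restrict to the standard $SU(2)\subset SU(3)$. The irreducible module with Dynkin labels $(p,q)$ contains exactly one singlet, contains a doublet if it is nontrivial, and has highest spin $(p+q)/2$. Nine or more summands would force $\mathrm W_1$, which has no spin above $1/2$. Then $V$ would consist of nine $SU(3)$ singlets and six triplets or antitriplets, and the centre would not be scalar. This proves (a).

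In (b) every summand has the triality of the triplet and dimension at most $24$. The candidates and their cubic anomaly indices are
\[
\begin{array}{c|rrrrrr}
(p,q)&(1,0)&(0,2)&(2,1)&(4,0)&(0,5)&(1,3)\\\hline
\dim&3&6&15&15&21&24\\
A&1&-7&14&77&-182&-64
\end{array}
\]
where $A=\frac1{60}\dim\cdot\,(p-q)(p+2q+3)(2p+q+3)$. The indices sum to zero by (S4). If a summand of dimension at least $15$ occurred, the others would have total dimension at most $12$ and include a triplet. Their total index would lie between $-5$ and $4$, which is insufficient. Hence $V$ consists of $m$ triplets and $k$ antisextets with $m+2k=9$ and $m=7k$, so $(m,k)=(7,1)$.

Let $X$ centralize $SU(3)$. It acts by a matrix $B$ on $\mathbb C^7$ and by a scalar $\lambda$ on $\bar6$. With $H=\diag(\frac12,-\frac12,0)$, (S4) and its polarization give
\[
0=\Tr_VX=3\Tr B+6\lambda,\qquad 0=\Tr_V(XH^2)=\tfrac12\Tr B+\tfrac52\lambda .
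\]
Thus $\lambda=0$. The standard $SU(2)$ has eight singlets in $V$, so it is $\mathrm W_2$, and under $SU(2)\times\mathrm{Spin}(7)\times U(1)_\psi$
\begin{equation}\label{eq:W2}
V=(1,1)_4\oplus(1,7)_{-2}\oplus(3,1)_{-2}\oplus(2,8)_1 .
\end{equation}
The $\bar6$ contains the unique spin-one multiplet and one doublet, and $X$ annihilates both. The first fact removes the $\psi$ component of $X$. The second shows that the whole centralizer fixes a nonzero spinor, and hence its real and imaginary parts. By (S5) it lies in $\fg_2$. Finally, the $SU(2)$ singlets form both $\mathbb C^7\oplus1$ and $7\oplus1$, which identifies the action on $\mathbb C^7$.
\end{proof}

\section{Three generations in one branch}\label{sec:one}
Take colour to be the $SU(3)$ factor of~\eqref{eq:e8}, so that $\fw$ maps to $\fe_6$. Write a Cartan element of $\so(7)$ as $h=(h_1,h_2,h_3)$, with eigenvalues $0,\pm h_i$ on the vector. Define
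\begin{equation}\label{eq:classes}
\begin{aligned}
\mathrm I_t&:&&\text{weak group }\mathrm W_1,&Y&=\diag\left(\tfrac16,\tfrac16,\tfrac16,-\tfrac56,\tfrac16+t,\tfrac16-t\right),\quad t\ge0,\\
\mathrm{II}&:&&\text{weak group }\mathrm W_2,&Y&=-\tfrac1{12}\psi+\left(\tfrac12,\tfrac12,\tfrac12\right),\\
\mathrm{III}&:&&\text{weak group }\mathrm W_2,&Y&=\tfrac16\psi+(1,1,0).
\end{aligned}
\end{equation}
The indices $k_2=\frac1{30}\Tr_{248}T_3^2$ and $k_Y=\frac1{30}\Tr_{248}Y^2$ are conjugation invariants.

\begin{proposition}[Single-branch classification]\label{prop:main}
A homomorphism $\varphi:\fs\to\fe_8$ has $n(\varphi)\ge3$ if and only if it is conjugate to one of~\eqref{eq:classes}. These are pairwise nonconjugate, and their multiplicities are those of Table~\ref{tab:one}. In particular $n=5$ for $\mathrm I_0$, $n=3$ for every other class, and no homomorphism has $n=4$ or $n>5$.
\end{proposition}

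\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lcccccccl@{}}
\toprule
Class & $m_Q$ & $m_u$ & $m_d$ & $m_L$ & $m_e$ & $k_2$ & $k_Y$ & Centralizer\\
\midrule
$\mathrm I_0$ &5&5&10&10&5&1&$5/3$&$\su(5)\oplus\fu(1)$\\
$\mathrm I_1$ &3&6&5&7&9&1&$17/3$&$\su(3)\oplus\su(2)\oplus\fu(1)^2$\\
$\mathrm I_t$, $t=\frac12,2$ &3&3&4&4&4&1&$5/3+4t^2$&$\su(3)\oplus\fu(1)^3$\\
$\mathrm I_t$, other $t$ &3&3&4&4&3&1&$5/3+4t^2$&$\su(3)\oplus\fu(1)^3$\\
II &3&3&4&4&3&2&$5/3$&$\su(3)\oplus\fu(1)^2$\\
III &4&3&3&6&6&2&$14/3$&$\su(2)^2\oplus\fu(1)^2$\\
\bottomrule
\end{tabular}
\caption{All embeddings with at least three generations in the $248$. Colour has index one throughout. The centralizer includes $Y$, and its dimension counts the Standard-Model singlets.}\label{tab:one}
\end{table}

\begin{proof}
\emph{Colour.} Three generations require at least twelve colour triplets. The colour centre therefore acts nontrivially. By Proposition~\ref{prop:centre}, colour lifts to a homomorphism $(\beta,\alpha)$ into $SU(3)\times E_6$ that sends the centre into the centre. All triplets lie in one of the two mixed summands of~\eqref{eq:e8}, and $\beta$ is trivial or an isomorphism.

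Suppose that $\alpha$ and $\beta$ are both nontrivial. The product of an irreducible module with $3$ or $\bar3$ is multiplicity-free. Proposition~\ref{prop:triplet}(a) then allows at most eight triplets, which is too few.

Suppose that $\beta$ is trivial. By Proposition~\ref{prop:triplet}(b), the colour singlets of $\fe_8$ lie in a subalgebra $\su(3)\oplus\fg_2$. It contains the image of $\fw$ and has $18$ roots, so at most $18$ of its dimensions have nonzero $(T_3,Y)$. Three copies of $L\oplus e$ and their conjugates need $18$ such dimensions, and the weak generators $T_\pm$ need two more. This case is also excluded.

Hence $\alpha$ is trivial and colour is the external factor. Its two possible orientations are conjugate, because $-1$ belongs to the Weyl group of $E_8$. Quarks are now counted in $V$ and leptons in $78$. In particular $V$ contains three weak doublets, three singlets of hypercharge $2/3$ and three of hypercharge $-1/3$. Proposition~\ref{prop:weak} applies.

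\emph{The case $\mathrm W_3$.} There are exactly six singlets. The generator $Y$ lies in a semisimple centralizer, so it is traceless on them. The required charges have sum $3\cdot\frac23-3\cdot\frac13=1$, a contradiction.

\emph{The case $\mathrm W_1$.} Conjugate $Y$ to a traceless $\diag(y_1,\dots,y_6)$. By~\eqref{eq:su6} the nonzero hypercharges of doublets and singlets are among
\begin{equation}\label{eq:chargesW1}
\begin{array}{c|cc}
&\text{doublets}&\text{singlets}\\\hline
V&y_i&-y_i-y_j\\
78&y_i+y_j+y_k&y_i-y_j
\end{array}
\end{equation}
with distinct indices in each entry. Three copies of $Q$ give $y_1=y_2=y_3=1/6$ after reordering, so $y_4+y_5+y_6=-1/2$. Three copies of $u$ require three pairs with $y_i+y_j=-2/3$. If no entry equals $-5/6$, these are the three pairs among $y_4,y_5,y_6$. Their sum would then be $-1$ rather than $-1/2$. We may therefore take $y_4=-5/6$, which gives $\mathrm I_t$.

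\emph{The case $\mathrm W_2$.} Conjugate $Y$ to $-\frac s2\psi+h$ with all $h_i\ge0$. Let $\sigma$ run over the eight spinor weights $\frac12(\pm h_1\pm h_2\pm h_3)$. Equations~\eqref{eq:so10} and~\eqref{eq:W2} give
\begin{equation}\label{eq:chargesW2}
\begin{array}{c|cc}
&\text{doublets}&\text{singlets}\\\hline
V&-s/2+\sigma&-2s,\quad s,\quad s\pm h_i\\
78&\pm3s/2+\sigma&0,\quad\pm h_i,\quad\pm h_i\pm h_j
\end{array}
\end{equation}
If both members of a pair $s\pm h_i$ lie in $\{2/3,-1/3\}$, their mean $s$ is $1/6$, $2/3$ or $-1/3$. For any other $s$, at most four of the eight singlets of $V$ have a required charge. The three remaining values are treated directly.
\begin{itemize}
\item If $s=1/6$, all three copies of $u$ come from the pairs. Thus $h=(\frac12,\frac12,\frac12)$, which is II.
\item If $s=2/3$, three copies of $d$ force $h=(1,1,1)$. Only one $u$ remains.
\item If $s=-1/3$, the charge $-2s$ supplies one $u$. Two more require two of the $h_i$ to equal $1$. Three copies of $d$ then force the third to vanish, which is III.
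\end{itemize}

\emph{Sufficiency.} Substitute~\eqref{eq:classes} into~\eqref{eq:chargesW1} and~\eqref{eq:chargesW2}. For every $t$, with $i,j\le3$, the multiplet $d$ arises from the pairs $\{i,j\}$ and $\{5,6\}$, $L$ from the triples $\{i,j,4\}$ and $\{4,5,6\}$, and $e$ from $y_4-y_i$. Further coincidences occur only at $t=0,\frac12,1,2$ and give the first three rows of the table. In II, $\sigma$ takes the values $\pm\frac34$ once and $\pm\frac14$ three times. In III it takes $\pm1$ twice and $0$ four times. These give the last two rows. The centralizers are those of $Y$ in $\su(6)$ or $\so(7)\oplus\fu(1)_\psi$.

On $\fe_6$ the quadratic trace in the $248$ is ten times that in $V$. Hence $(k_2,k_Y)$ is $(1,2\sum y_i^2)$ for $\mathrm W_1$ and $(2,6s^2+2\sum h_i^2)$ for $\mathrm W_2$. These pairs distinguish all the classes.
\end{proof}

Class $\mathrm I_0$ is the Georgi--Glashow embedding. Classes $\mathrm I_t$ and II deform it by letting $Y$ or the weak algebra act also in a commuting root $\su(2)$; see Appendix~\ref{app:checks}. Class III is not of this form. Classes II and III show that a restriction to root embeddings of $\su(3)\oplus\su(2)$ would miss solutions.

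\subsection{Why $E_7$ admits only one embedding}
\begin{proposition}[Uniqueness in $E_7$]\label{prop:E7}
Up to conjugacy in $E_7$, there is exactly one homomorphism $\fs\to\fe_7$ with at least three generations in the $133$.
\end{proposition}
\begin{proof}
Regard $E_7$ as the centralizer of a root subgroup $SU(2)'\subset E_8$. By Proposition~\ref{prop:main}, colour is the external factor of~\eqref{eq:e8}. The commuting $SU(2)'$ lies in $E_6$ and has index one, so it is conjugate there to the $SU(2)$ factor of~\eqref{eq:su6}~\cite[Thm.~2.4]{Dynkin}. Taking its invariants gives
\[
133=(8,1)\oplus(1,35)\oplus(3,\Lambda^2\bar6)\oplus(\bar3,\Lambda^2 6),
\]
with $\fw$ mapping to $\su(6)$.

For $\Lambda^2\bar6$ to contain a doublet, $\bar6$ must mix integer and half-integer spins. The partitions $2+1^4$, $2+2+1+1$, $3+2+1$ and $4+1+1$ give $7$, $4$, $1$ and $2$ singlets. Since six are needed, $\bar6$ is a doublet of hypercharge $a$ plus four singlets. Three copies of $Q$ force three of these singlets to have hypercharge $\frac16-a$, and the fourth then has $a-\frac12$. The singlets of $\Lambda^2\bar6$ have charge $2a$ once, $\frac13-2a$ three times and $-\frac13$ three times. Three copies of $u$ force $a=-\frac16$. The $35$ then contains three copies each of $L$ and $e$.

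The pair consisting of $\varphi$ and the map $SU(2)'\to E_8$ is thus unique up to conjugacy in $E_8$. An element that conjugates one solution to another while fixing this map belongs to $E_7$.
\end{proof}
The embedding of Refs.~\cite{KY,Nasmith,Baez} is therefore characterized by its three generations alone. Regularity and the intermediate $SU(5)$ are consequences.

\subsection{The family anomaly in one branch}
\begin{proposition}[Unavoidable family anomaly]\label{prop:anomaly}
Let $\varphi:\fk\to\fe_8$ be nontrivial on $\su(3)_F$. Let $R\subset248$ be a $\fk$-submodule whose restriction to $\fs$ consists of three copies of $Q\oplus u^*\oplus d^*\oplus L\oplus e^*$ and at most three neutral singlets. Then its cubic family anomaly satisfies $|\mathcal A_{F^3}(R)|\ge2$.
\end{proposition}
\begin{proof}
The centralizer in class III contains no $\su(3)$, so the class is $\mathrm I_t$ or II. In $\mathrm I_t$ we may assume that the family algebra acts on the first three coordinates of the $6$. By~\eqref{eq:chargesW1}, the multiplicity space of $Q$ is a triplet plus at most two singlets. That of $u$ consists of antitriplets and at most two singlets. In II the three weights giving $u$ are $s+h_i$, and those giving $Q$ have $\sigma=\frac12(h_1+h_2+h_3)-h_i$. These again form conjugate triplets.

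In all cases $Q$ and $u^*$ carry the same family triplet in $R$, and together contribute $\pm(6+3)$. Each other species has a multiplicity space of dimension at most three. Their total contribution has magnitude at most $3+2+1+1=7$.
\end{proof}
Additional chiral fields could cancel this anomaly. Without them, an anomaly-free family action must be sought in more than one branch.

\section{The family benchmark across two branches}\label{sec:two}
In the benchmark of Ref.~\cite{Singh}, all six particle multiplets transform in the same three-dimensional family representation. We call it $3_F$, interchanging the names $3_F$ and $\bar3_F$ used for that benchmark. An injective intertwiner into an adjoint exists exactly when the adjoint contains
\begin{equation}\label{eq:benchmark}
\mathcal B=3_F\otimes(Q\oplus u\oplus d\oplus L\oplus e\oplus\nu),\qquad\dim\mathcal B=48 .
\end{equation}
A homomorphism $\fk\to\fe_8\oplus\fe_8$ is a pair $(\varphi_1,\varphi_2)$, and $496=248\oplus248$. Each irreducible summand of $\mathcal B$ must therefore occur in one of the branches. We say that a branch \emph{carries} a species if its $248$ contains that species tensored with $3_F$.

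\subsection{Normal forms for a branch with quarks}
For $\varphi:\fk\to\fe_8$ define the $\fw$-modules
\begin{equation}
M=\Hom_{F\times c}\bigl((3,3),248\bigr),\qquad N=\Hom_{F\times c}\bigl((3,1),248\bigr).
\end{equation}
Quark species are read from $M$ and lepton species from $N$. Below, $W$ and $U$ denote three-dimensional unitary $\fw$-modules on which $Y$ is traceless.

\begin{proposition}[Normal forms]\label{prop:normal}
Suppose that $Y$ acts nontrivially on $M$. Then $\varphi$ has one of four types:
\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
Type & $M$ & $N$ & Centralizer of family and colour\\
\midrule
$\mathsf T$ & $W$ & $U\otimes W^*$ & $\su(3)\oplus\su(3)$, acting on $W$ and $U$\\
$\mathsf D$ & $W$ & $W$ & $\su(3)$, acting on $W$\\
$\mathsf D'$ & $W$ & $1_0$ & $\su(3)$, acting on $W$\\
$\mathsf G$ & $7$ & $0$ & contained in $\fg_2$\\
\bottomrule
\end{tabular}
\end{center}
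In type $\mathsf G$, $M$ is the restriction of the $7$ along a homomorphism $\fw\to\fg_2$. All these possibilities occur. In type $\mathsf T$ the pair $(W,U)$ determines $\varphi$ up to conjugacy.
\end{proposition}
\begin{proof}
Let $z_F,z_c$ generate the two centres and act on their triplets by $e^{2\pi i/3}$. Since $(3,3)$ occurs, either their images generate a group of order nine, or $z_Fz_c^{-1}$ acts trivially and they generate a group of order three.

In the first case Proposition~\ref{prop:centre}(b) places $\varphi(\fk)$, and the centralizer of family and colour, inside $\su(3)^4$. Each factor receives the family algebra, receives colour, or receives neither. Call the last kind free; $\fw$ maps into the free factors. Some mixed summand contains $(3,3)$ and has nonzero $Y$. Its three factors must be one family factor, one colour factor and one free factor. By the remarks in Sec.~\ref{sec:input}, we may take this summand to be $(1,3,3,3)$ in~\eqref{eq:ledger}. Put $W=3_W$. It remains to consider the factor $G$.
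\begin{itemize}
\item If $G$ is free, put $U=\bar3_G$. Only $(1,3,3,3)$ contributes to $M$, and only $(\bar3,3,1,\bar3)$ to $N$. This is $\mathsf T$.
\item Suppose that $G$ receives the family algebra. The choice $3_G=3_F$ makes $z_Fz_c^{-1}$ trivial, so $3_G=\bar3_F$. The other colour-triplet summands, $(3,1,3,\bar3)$ and $(\bar3,\bar3,3,1)$, have family content $\bar3$ and $8\oplus1$. Thus $M=W$. The summand $(3,\bar3,1,3)$ gives $N=W$, since $\bar3\otimes\bar3=3\oplus\bar6$. This is $\mathsf D$.
\item Suppose that $G$ receives colour. Now $3_G=\bar3_c$ is excluded for the same reason, so $3_G=3_c$. The other family-triplet summands, $(\bar3,3,1,\bar3)$ and $(3,3,\bar3,1)$, have colour content $\bar3$ and $8\oplus1$. Thus $M=W$ and $N=1_0$. This is $\mathsf D'$.
\end{itemize}
The modules on the free factors can be chosen arbitrarily. Uniqueness in type $\mathsf T$ follows from the conjugacy of the maps $SU(3)^4\to E_8$.

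In the second case $N=0$, because $z_Fz_c^{-1}$ is nontrivial on $(3,1)$. Lift family and colour to $SU(3)\times E_6$ using Proposition~\ref{prop:centre}(a). At least one of them, say $K_1$, maps trivially to the external factor; call the other $K_2$. All copies of $(3,3)$ lie in one mixed summand of~\eqref{eq:e8}. Proposition~\ref{prop:triplet}(b) applies to $K_1$ and the corresponding $27$, so $K_2$ acts on $\mathbb C^7$ through $\fg_2$. This action is self-dual and its centre is scalar, so its centre is trivial. A nontrivial $SU(3)$ module with trivial centre has dimension at least eight. Hence $K_2$ maps trivially to $E_6$, and must be the external factor. It follows that $\fw$ maps to $\fg_2$ and $M=7$. The subgroup in (S5) realizes this case.
\end{proof}

If a branch of type $\mathsf T$, $\mathsf D$ or $\mathsf D'$ carries $Q$ or $u$, tracelessness leaves the modules
\begin{equation}\label{eq:Ws}
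W_Q=2_{1/6}\oplus1_{-1/3},\qquad W_u=1_{2/3}\oplus2_{-1/3},\qquad
W_w=\textstyle\bigoplus_j1_{w_j}\quad(\tfrac23\in w).
\end{equation}
The module $U$ is $3_0$, $U_h=\bigoplus_i1_{h_i}$ or $U_x=2_x\oplus1_{-2x}$. Here $w$ and $h$ are real triples with sum zero. Expanding $N$ gives Table~\ref{tab:two}. For example,
\[
U_x\otimes W_Q^*=3_{x-1/6}\oplus2_{x+1/3}\oplus2_{-2x-1/6}\oplus1_{x-1/6}\oplus1_{-2x+1/3}
\]
gives its second row.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}clllll@{}}
\toprule
Row & Type & Modules & Carries $L$ & Carries $e$ & Carries $\nu$\\
\midrule
1&$\mathsf T$&$W_Q,\ U_h$&$-\frac13\in h$&$-\frac43\in h$&$-\frac13\in h$\\
2&$\mathsf T$&$W_Q,\ U_x$&$x\in\{\frac16,-\frac56\}$&$x\in\{\frac23,-\frac56\}$&$x=\frac16$\\
3&$\mathsf T$&$W_u,\ U_h$&$-\frac56\in h$&$-\frac13\in h$&$\frac23\in h$\\
4&$\mathsf T$&$W_u,\ U_x$&$x\in\{\frac16,\frac5{12}\}$&$x\in\{\frac16,-\frac43\}$&$x=-\frac13$\\
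5&$\mathsf T$&$W_w,\ U_h$&never&some $w_j-h_i=1$&some $w_j=h_i$\\
6&$\mathsf T$&$W_w,\ U_x$&$x+\frac12\in w$&$1-2x\in w$&$-2x\in w$\\
7&$\mathsf D$&$W_w$&never&$-1\in w$&$0\in w$\\
8&$\mathsf D'$&any of~\eqref{eq:Ws}&never&never&always\\
\bottomrule
\end{tabular}
\caption{Necessary and sufficient conditions for leptons in a branch that carries $Q$ or $u$. The omitted cases carry no lepton: type $\mathsf T$ with $U=3_0$, type $\mathsf D$ with $W_Q$ or $W_u$, and type $\mathsf G$.}\label{tab:two}
\end{table}

\subsection{Why the quarks must occupy different branches}
\begin{proposition}[Separation of $Q$ and $u$]\label{prop:sep}
No homomorphism $\fk\to\fe_8$ carries both $Q$ and $u$. One branch carries at most $39$ of the $48$ benchmark states, and exactly one conjugacy class attains this number.
\end{proposition}
\begin{proof}
If $M=W$ contains $Q$, it is $W_Q$, whose singlet is $d$. If $M=7$ contained $Q$ and $u$, self-duality would give $(|x_1|,|x_2|,|x_3|)=(\frac16,\frac16,\frac23)$ for the $Y$ weights in (S5), up to order. No choice of signs makes their sum zero.

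Omitting $Q$ loses $18$ states and omitting $u$ loses $9$. A branch with $39$ states thus carries $Q,d,L,e,\nu$. In Table~\ref{tab:two} this happens only in row~1, with $h=(-\frac13,-\frac43,\frac53)$.
\end{proof}

\begin{proposition}[Two-branch classification]\label{prop:two}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Exactly one conjugacy class of homomorphisms $\fk\to\fe_8$ carries $u,L,e$ and $\nu$. It has type $\mathsf T$ with
\begin{equation}\label{eq:second}
W=1_{2/3}\oplus1_{-1/3}\oplus1_{-1/3},\qquad U=2_{1/6}\oplus1_{-1/3},
\end{equation}
and it also carries $d$.
\item The $496$ contains $\mathcal B$ if and only if one branch carries $Q$, the other carries $u$, and each of $L,e,\nu$ satisfies its condition in Table~\ref{tab:two} in at least one branch.
\end{enumerate}
\end{proposition}
\begin{proof}
A branch with $u$ and $L$ belongs to row 3, 4 or 6. In row~3 the three required entries of $h$ are distinct and sum to $-\frac12$. In row~4 the conditions for $e$ and $\nu$ are incompatible. In row~6 the triple $w$ must contain
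\[
x+\tfrac12,\qquad1-2x,\qquad-2x,
\]
and must also contain $\frac23$. If the three displayed numbers are distinct, their sum vanishes. Then $x=\frac12$ and $w=(1,0,-1)$, which fails. Otherwise $x=\pm\frac16$. The value $x=-\frac16$ gives $w=(\frac13,\frac43,-\frac53)$, which also fails. The value $x=\frac16$ gives~\eqref{eq:second}. This proves (a).

Necessity in (b) follows from Proposition~\ref{prop:sep} and the table. For sufficiency only $d$ needs to be checked. The branch with $Q$ carries $d$ unless it has type $\mathsf G$. In that case it has no leptons, so the other branch is~\eqref{eq:second} and carries $d$.
\end{proof}

The separation also restricts interactions. In every solution the up-type bilinear $Q\otimes u^*$ lies in the irreducible representation $(248,248)$ of $E_8\times E_8$. An invariant Yukawa coupling to this bilinear therefore requires a scalar in $(248,248)$. In particular, the Lie bracket with an adjoint scalar cannot supply it.

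\subsection{The unique completion of the ledger}
Keep the visible branch of Ref.~\cite{Singh}, with $q_W=\diag(1,1,-2)$ and $Y=q_W/6$. It has type $\mathsf T$ with $W=W_Q$ and $U$ trivial, so it carries $Q$ and $d$ and no lepton. By Proposition~\ref{prop:two}, exactly one conjugacy class in the second branch completes it to $\mathcal B$.

An explicit representative is as follows. Embed colour and weak isospin identically in both ledgers. Embed the family group in the two $F$ factors by $g\mapsto(g,\bar g)$. With $q_G=\diag(1,1,-2)$ in the geometric factor, set
\begin{equation}\label{eq:Y}
Y=\tfrac16\,q_W^{(1)}+\tfrac16\,q_W^{(2)}+\tfrac13\,q_G^{(2)},
\end{equation}
where superscripts label branches. Table~\ref{tab:completion} verifies the charges directly.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}cllll@{}}
\toprule
Branch & $(G,F,c,SU(2))_{q_W}$ & Row in Ref.~\cite{Singh} & $Y$ & Species\\
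\midrule
1&$(1,3,3,2)_1$&matched&$\frac16$&$Q$\\
1&$(1,3,3,1)_{-2}$&residual $A$&$-\frac13$&$d$\\
2&$(\bar3,\bar3,3,1)_0$&residual $B$&$-\frac13,-\frac13,\frac23$&$d,d,u$\\
2&$(3,\bar3,1,2)_1$&matched&$\frac12,\frac12,-\frac12$&$L$ (last entry)\\
2&$(3,\bar3,1,1)_{-2}$&residual $C$&$0,0,-1$&$\nu,\nu,e$\\
\bottomrule
\end{tabular}
\caption{The completion~\eqref{eq:Y}. Three values of $Y$ refer to the three geometric components. In the second branch, $\bar3$ in the $F$ slot is the physical family triplet.}\label{tab:completion}
\end{table}

The two doublets come from the rows already matched in Ref.~\cite{Singh}, now taken in different branches. All four singlet species come from the residual $288$. The generator~\eqref{eq:Y} reduces the second geometric $SU(3)$ to $SU(2)\times U(1)$.

\section{Can both geometric groups survive?}\label{sec:geom}
\begin{proposition}[Cross-branch hypercharge obstruction]\label{prop:geom}
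Let $(\varphi_1,\varphi_2):\fk\to\fe_8\oplus\fe_8$ be any homomorphism. Suppose that each $\varphi_i(\fk)$ commutes with some $\su(3)$ subalgebra of its own branch. Then the $496$ does not carry $Q$, $u$ and $L$ together.
\end{proposition}
\begin{proof}
If $Q$ and $u$ are carried, they lie in different branches, and Proposition~\ref{prop:normal} applies to both. The centralizer of a nonzero $Y$ in $\su(3)$ or $\fg_2$ has dimension at most four. A commuting $\su(3)$ is therefore possible only in type $\mathsf T$ with $U$ trivial. Then $N$ consists of three copies of $W^*$. By~\eqref{eq:Ws} its doublets, if any, have hypercharge $-\frac16$ or $\frac13$. Neither is $L$.
\end{proof}
The first branch in this proof reproduces Singh's obstruction: its colourless family-triplet doublets have $|Y|=1/6$. The proposition shows that no change of embedding and no second branch can repair this while both geometric groups remain unbroken. The completion~\eqref{eq:Y} shows that one of them can be kept.

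One might instead abandon the common family action and ask only for three generations of geometric singlets. These would lie in $78\oplus78$.

\begin{proposition}[Geometric-singlet bound]\label{prop:singlet}
For any homomorphism $\fs\to\fe_6\oplus\fe_6$, the module $78\oplus78$ contains at most two generations. The bound is attained.
\end{proposition}
\begin{proof}
Suppose that one $78$ contains a colour triplet. The colour centre is then noncentral in $E_6$. Apply Proposition~\ref{prop:centre}(b) to colour and the external $SU(3)$. It places the image of $\fs$ in a trinification subalgebra, and all triplets lie in one of $(3,3,3)$ and its conjugate. There are at most nine. Three generations need twelve, so this description would apply to both branches.

In each branch colour occupies at least one of the three factors, and $\fw$ maps to the free ones. Colour singlets occur only in the adjoints of the free factors. Each of these supplies at most one $L$, and only if its fundamental is a weak doublet plus a singlet. When a free factor exists, the multiplicity space of colour triplets is the tensor product of the free fundamentals or their duals.

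A branch with two copies of $L$ thus has multiplicity space $(2\oplus1)\otimes(2\oplus1)$, with two weak singlets. A branch with one $L$ has $2\oplus1$, possibly tensored with a three-dimensional module, and has at most three weak singlets. Three copies of $L$ therefore leave at most five weak-singlet colour triplets. The species $u$ and $d$ need six.

The usual embedding through $\mathrm{Spin}(10)$ gives one generation in each $78$, by~\eqref{eq:so10}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The embeddings that put three generations in one $E_8$ adjoint are $\mathrm I_t$, II and III. Within $E_7$ there is a single one. None admits an anomaly-free $SU(3)$ family action on the three generations and their singlet neutrinos.

Two branches do contain the anomaly-free benchmark, under the exact conditions of Proposition~\ref{prop:two}. The trinification ledger has the unique completion~\eqref{eq:Y}. Every solution separates the quark doublet from the up-type singlet and breaks at least one geometric $SU(3)$. A theory that keeps both geometric groups cannot identify its benchmark fermions with a submodule of the $496$.

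The two-branch classification assumes the family action~\eqref{eq:benchmark}; without it we have proved only Proposition~\ref{prop:singlet}. Every generation found here is accompanied in the adjoint by its conjugate and by further multiplets. Their removal, the assignment of Lorentz spin and the origin of masses require dynamics that these results do not provide.

\appendix
\section{Finite cross-checks and their scope}\label{app:checks}
The following branchings give a second derivation of Table~\ref{tab:one}. They check existence and multiplicities; completeness rests on Proposition~\ref{prop:main}. No computer calculation is used.

Under $SU(5)\times SU(5)_\perp$,
\[
248=(24,1)\oplus(1,24)\oplus\bigl[(10,5)\oplus(\bar5,10)\oplus\mathrm{c.c.}\bigr].
\]
Embed $\fs$ in the first factor in the Georgi--Glashow way. Let $\fw$ also act on $5_\perp$ as three neutral singlets plus either $1_t\oplus1_{-t}$ or $2_0$. For $t\ne0$, and in the doublet case, $5_\perp$ has three $\fw$-invariants and $10_\perp$ has four. This gives multiplicities $(3,3,4,4,3)$ before coincidences of charges. At $t=1$ the shifted states add three $u$, one $d$, three $L$ and six $e$. At $t=\frac12$ and $t=2$ they add one $e$. The indices are $(1,\frac53+4t^2)$ and $(2,\frac53)$, identifying $\mathrm I_t$ and II.

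For III use $248=120\oplus128$ under $\so(16)$, with vector representation
\[
16=(3,1)_{-1/3}\oplus(\bar3,1)_{1/3}\oplus(1,3)_0\oplus2\,(1,1)_1\oplus2\,(1,1)_{-1}\oplus3\,(1,1)_0 .
\]
The antisymmetric square $120$ contains two copies of $u$ from $3_{-1/3}\otimes1_1$ and one from $\Lambda^2\bar3_{1/3}$. It also contains three $d$ and six $e$. Under $\so(6)\oplus\so(3)\oplus\so(7)$ the half-spinor is $(4\oplus\bar4)\otimes2\otimes8$. Here $4=3_{1/6}\oplus1_{-1/2}$, and the $8$ has hypercharges $1,1,0,0,0,0,-1,-1$. It supplies four $Q$ and six $L$. Finally $k_2=\Tr_{16}T_3^2=2$ and $k_Y=\Tr_{16}Y^2=14/3$, in agreement with the last row of Table~\ref{tab:one}.

\end{document}
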